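\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cat}{cat}
\def\R{{\mathbb R}}

\begin{document}

\title[On the topological complexity of a wedge]{On the topological complexity of a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30}

\begin{abstract}
We give a short proof of Dranishnikov's bounds for the topological complexity and the monoidal topological complexity of a wedge $X\vee Y$. After a change of time in each factor, the usual motion planner on $X\times Y$ joins points of the wedge by paths in the wedge. The same argument gives $TC(X\vee Y)\le TC(X)+TC(Y)-1$ for all ENRs. We also recover Dranishnikov's examples of covering maps for which the total space has larger topological complexity than the base.
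\end{abstract}

\maketitle

\section{Introduction}

For a metric space $X$ we write $PX$ for the space of paths $[0,1]\to X$ with the uniform metric. By a {\em section} over $U\subset X\times X$ we mean a continuous map $s:U\to PX$ such that $s(x,x')$ is a path from $x$ to $x'$. Farber's {\em topological complexity} $TC(X)$ is the least number of open sets with sections needed to cover $X\times X$~\cite{F1}.

Following~\cite{Dr}, we call a section {\em reserved} if the path $s(x,x)$ is constant whenever $(x,x)\in U$. Allowing only reserved sections, we get the {\em monoidal topological complexity} $TC^M(X)\ge TC(X)$. It was introduced by Iwase and Sakai~\cite{IS} in a slightly different form, which gives the same number for ENRs~\cite[Section~1]{Dr}. The {\em LS-category} $\cat(X)$ is the least number of open sets, each contractible in $X$, needed to cover $X$. All three invariants are non-reduced and may be infinite.

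Dranishnikov~\cite[Theorem 3.6]{Dr} proved that for ENR spaces $X$ and $Y$,
\begin{multline*}
\max\{TC(X),TC(Y),\cat(X\times Y)\}\le TC(X\vee Y)\\
\le TC^M(X\vee Y)\le TC^M(X)+TC^M(Y)-1.
\end{multline*}
The difficulty lies in the last inequality. His proof converts sections into strict deformations that preserve the coordinate faces and enlarges the covers by the Kolmogorov--Ostrand method. It then builds deformations on each of the four pieces $X\times X$, $X\times Y$, $Y\times X$, $Y\times Y$ of $(X\vee Y)^2$ and checks that they agree on the overlaps. Later Dranishnikov and Sadykov~\cite{DS} showed by obstruction theory that the lower bound is sharp under a restriction on dimensions. Their theorem does not give the general upper bound.

Here we prove the whole chain of inequalities for all metric spaces (Theorem~\ref{wedge}), without cutting $(X\vee Y)^2$ into pieces. We regard the wedge as a subspace of $X\times Y$ and reparametrize the paths in each factor. A path that starts at the base point will stay there for the first half of the time, and a path that ends there will stay there for the second half. The product of two such paths cannot leave the wedge if its ends are in the wedge. So the upper bound is proved in the same way as the product inequality for $TC$.

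The idea of delaying coordinates in order to stay in a subspace of a product is not new. It was used for subcomplexes of products of spheres by Yuzvinsky~\cite{Y} and by Gonz\'alez, Guti\'errez and Yuzvinsky~\cite{GGY}; see also the work of Aguilar-Guzm\'an and Gonz\'alez~\cite{AG} on polyhedral products of groups. The ratio of distances that serves as our delay occurs in~\cite[Proposition 3.1]{Dr}, where it defines the face-preserving deformations. Our contribution is to use this ratio as a delay for an arbitrary reserved section, so that the rest of the construction in~\cite{Dr} is no longer needed. The proof of the lower bound is Dranishnikov's and is included for completeness.

The argument needs the sections to be reserved at one point only. For this reason it also gives the inequality $TC(X\vee Y)\le TC(X)+TC(Y)-1$ (Theorem~\ref{plain}). With it, the examples of covering maps from~\cite{Dr} can be obtained without computing $TC^M$.

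\section{Sections and covers}

Fix a base point $x_0\in X$. We call a section $s:U\to PX$ {\em based} if either $(x_0,x_0)\notin U$ or the path $s(x_0,x_0)$ is constant. Every reserved section is based.

\begin{prop}\label{delay}
For every based section $s:U\to PX$ there is a section $\hat s:U\to PX$ such that for all $(x,x')\in U$:

(1) if $x=x_0$, then $\hat s(x,x')(t)=x_0$ for $t\le 1/2$;

(2) if $x'=x_0$, then $\hat s(x,x')(t)=x_0$ for $t\ge 1/2$.

\noindent If $s$ is reserved, then so is $\hat s$.
\end{prop}

\begin{proof}
Extend all paths to $\R$ by making them constant on $(-\infty,0]$ and on $[1,\infty)$. Define
$$
\hat s(x,x')(t)=s(x,x')(2t-\delta),\qquad
\delta=\frac{d(x',x_0)}{d(x,x_0)+d(x',x_0)},
$$
with $\delta=0$ at $(x_0,x_0)$. As $t$ runs over $[0,1]$, the number $2t-\delta$ runs over an interval containing $[0,1]$. Hence $\hat s(x,x')$ is a path from $x$ to $x'$ with the same image as $s(x,x')$. In particular, constant paths remain constant. This proves the last assertion, as well as (1) and (2) at $(x_0,x_0)$. At all other points, $x=x_0$ gives $\delta=1$ and $x'=x_0$ gives $\delta=0$, and (1) and (2) follow.

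The map $\hat s$ is continuous away from $(x_0,x_0)$, since $\delta$ is. If $(x_0,x_0)\in U$, then $s$ and $\hat s$ both send it to the constant path at $x_0$. The distance from a path to this constant path depends only on its image. So the continuity of $s$ at $(x_0,x_0)$ implies that of $\hat s$.
\end{proof}

The next proposition is the standard step in the proofs of product inequalities (cf.~\cite[Theorem 11]{F1}). The formula we use comes from the classical staircase triangulation of a product of two simplices.

\begin{prop}\label{cover}
Let $A_1,\dots,A_n$ and $B_1,\dots,B_m$ be open covers of a metric space $Z$. Then $Z$ is covered by open sets $O_{ij}\subset A_i\cap B_j$ such that for each $k$ the sets $O_{ij}$ with $i+j=k$ are pairwise disjoint.
\end{prop}

\begin{proof}
Take partitions of unity $\{f_i\}$ and $\{g_j\}$ subordinate to the two covers. Put $F_i=f_1+\dots+f_i$, $G_j=g_1+\dots+g_j$, $F_0=G_0=0$, and
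$$
O_{ij}=\{z\in Z\mid \max\{F_{i-1}(z),G_{j-1}(z)\}<\min\{F_i(z),G_j(z)\}\}.
$$
This set is open. It lies in $A_i\cap B_j$, since $f_i$ and $g_j$ are positive on it. A point $z$ belongs to $O_{ij}$ for the least $i$ and $j$ with $F_i(z)>0$ and $G_j(z)>0$. Finally, if $i<i'$ and $j>j'$, then at a common point of $O_{ij}$ and $O_{i'j'}$ we would have
$$
F_i\le F_{i'-1}<G_{j'}\le G_{j-1}<F_i,
$$
which is impossible.
\end{proof}

\section{Topological complexity of the wedge}

We identify the wedge of $(X,x_0)$ and $(Y,y_0)$ with the subspace
$$
W=\{(x,y)\in X\times Y\mid x=x_0\ \text{ or }\ y=y_0\}.
$$

\begin{thm}\label{wedge}
For all pointed metric spaces $X$ and $Y$, in particular for all ENRs,
\begin{multline*}
\max\{TC(X),TC(Y),\cat(X\times Y)\}\le TC(X\vee Y)\\
\le TC^M(X\vee Y)\le TC^M(X)+TC^M(Y)-1.
\end{multline*}
\end{thm}

\begin{proof}
The middle inequality holds by definition. For the last one we may assume that $n=TC^M(X)$ and $m=TC^M(Y)$ are finite. Choose open covers of $X\times X$ and $Y\times Y$ with reserved sections
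$$
s_i:U_i\to PX,\quad 1\le i\le n,\qquad \sigma_j:V_j\to PY,\quad 1\le j\le m.
$$
Write points of $W\times W$ as $z=((x,y),(x',y'))$. Apply Proposition~\ref{cover} to the covers of $W\times W$ by the sets
$$
A_i=\{z\mid (x,x')\in U_i\}\quad\text{and}\quad B_j=\{z\mid (y,y')\in V_j\}.
$$
For $z\in O_{ij}$ use Proposition~\ref{delay} to define
$$
\gamma_z(t)=\bigl(\hat s_i(x,x')(t),\ \hat\sigma_j(y,y')(t)\bigr).
$$
This is a path in $X\times Y$ from $(x,y)$ to $(x',y')$. It depends continuously on $z\in O_{ij}$, and it is constant when $(x,y)=(x',y')$.

The path $\gamma_z$ lies in $W$. Indeed, $x=x_0$ or $y=y_0$, so by (1) one of its coordinates is at the base point for $t\le 1/2$. Also $x'=x_0$ or $y'=y_0$, so by (2) the same is true for $t\ge 1/2$.

Thus every $O_{ij}$ has a reserved section $O_{ij}\to PW$. So does every union $\bigcup_{i+j=k}O_{ij}$, because its terms are open and disjoint. These unions, for $k=2,\dots,n+m$, cover $W\times W$. Hence $TC^M(W)\le n+m-1$.

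For the first inequality, take a cover of $W\times W$ by $TC(W)$ open sets with sections. Write each section in coordinates as $z\mapsto(\alpha_z,\beta_z)$, where $\alpha_z\in PX$ and $\beta_z\in PY$. Restrict the cover to the copy of $X\times X$ formed by the points $z=((x,y_0),(x',y_0))$. There the maps $z\mapsto\alpha_z$ are sections for $X$, so $TC(X)\le TC(W)$. By symmetry $TC(Y)\le TC(W)$. Now restrict the cover to the copy of $X\times Y$ formed by the points $z=((x,y_0),(x_0,y))$. The path $t\mapsto(\alpha_z(t),\beta_z(1-t))$ goes from $(x,y)$ to $(x_0,y_0)$. So each set of the restricted cover is contractible in $X\times Y$, and $\cat(X\times Y)\le TC(W)$.
\end{proof}

\begin{remark}
We do not settle Farber's conjecture
$$
TC(X\vee Y)\le\max\{TC(X),TC(Y),\cat(X)+\cat(Y)-1\},
$$
see~\cite[Remark 3.7]{Dr}. The preprint~\cite{Z} claims that the first inequality of Theorem~\ref{wedge} is an equality for a wide class of spaces, which would imply the conjecture. The proof given there assumes that any two of the four pieces of $(X\vee Y)^2$ meet in a single point. This is not the case, since $X\times X$ and $X\times Y$ share a copy of $X$.
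\end{remark}

\section{Based sections and covering maps}

For ENRs one can pass to based sections without adding sets to the cover. The analogous fact for the LS-category is well known~\cite[Lemma 1.25]{CLOT}, and a version for $TC$ appears in~\cite[Section 2]{Z}.

\begin{prop}\label{based}
Let $X$ be a pointed ENR with $TC(X)=n<\infty$. Then $X\times X$ is covered by $n$ open sets with based sections.
\end{prop}

\begin{proof}
Put $p=(x_0,x_0)$. If $n=1$, then $X$ is contractible. A contractible ENR is an absolute extensor for metric spaces~\cite[Chapter III]{Hu}. Hence there is a map $X\times X\times[0,1]\to X$ that sends $(x,x',0)$ to $x$, $(x,x',1)$ to $x'$, and $p\times[0,1]$ to $x_0$. It defines a based section.

Let $n\ge 2$ and let $U_1,\dots,U_n$ be an open cover with sections, numbered so that $p\in U_1$. Embed $X$ in a Euclidean space with a neighborhood retraction $r$. The paths $t\mapsto r((1-t)x+tx')$ form a reserved section over a small open neighborhood $N$ of $p$. We may assume that $\overline N\subset U_1$. Replace $U_2$ by the disjoint union $(U_2\setminus\overline N)\cup N$, with the old section on the first part and the reserved one on $N$. Delete $p$ from all the other $U_i$. All sections are now based. The new sets cover $X\times X$, since $N$ lies in the second set, $\overline N\setminus N$ lies in the first, and nothing outside $\overline N$ was changed.
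\end{proof}

\begin{thm}\label{plain}
For all pointed ENRs $X$ and $Y$,
$$
TC(X\vee Y)\le TC(X)+TC(Y)-1.
$$
\end{thm}

\begin{proof}
Repeat the proof of the last inequality of Theorem~\ref{wedge} with the based sections given by Proposition~\ref{based}. Proposition~\ref{delay} applies to them. The stronger assumption that $s_i$ and $\sigma_j$ are reserved was used only to conclude that the resulting sections are reserved.
\end{proof}

The following examples are due to Dranishnikov~\cite[Theorem 3.8]{Dr}.

\begin{thm}\label{example}
The inequality $TC(E)>TC(B)$ holds for

(1) a $2$-fold covering $E$ of $B=(S^1\times S^1)\vee S^1$;

(2) the universal covering $E$ of $B=(S^3\times S^3)\vee S^1$.
\end{thm}

\begin{proof}
Write $B=M\vee S^1$, where $M$ is $S^1\times S^1$ or $S^3\times S^3$. By~\cite[Theorems 8 and 13]{F1}, $TC(S^1)=2$ and $TC(M)=3$. So $TC(B)\le 4$ by Theorem~\ref{plain}.

In case (1) let $E$ be a circle with two copies of $M$ attached at opposite points. In case (2), $E$ is a line with a copy of $M$ attached at each integer. In both cases $E$ retracts onto a subspace $L$ that consists of two copies of $M$ and an arc joining them. Composing paths with the retraction shows that $TC(E)\ge TC(L)$. The space $L$ is homotopy equivalent to $M\vee M$, and $TC$ is a homotopy invariant~\cite[Theorem 3]{F1}. By Theorem~\ref{wedge},
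$$
TC(E)\ge TC(M\vee M)\ge\cat(M\times M)\ge 5.
$$
The last inequality holds because the category exceeds the cup-length~\cite{CLOT}, and a product of four spheres has cup-length $4$.
\end{proof}

\end{document}
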